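\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\uk}{{\underline k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Absence of Ground States in Translation Invariant Non-relativistic QED without Assumptions on the Mass Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an electron or a charged ion in non-relativistic QED we show that, at any nonzero coupling, every eigenvector of a fiber Hamiltonian has mean velocity zero. This removes the differentiability hypothesis from the theorems of Hasler and Herbst. For an electron with spin, charge $e$ and ultraviolet cutoff $\Lambda$ satisfying $0<e^2\Lambda\le 1/4$, we prove that a ground state exists if and only if the total momentum is zero. At arbitrary coupling we exclude ground states outside an explicit ball of momenta.
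\end{abstract}

\section{Introduction}

A moving charge is accompanied by infinitely many soft photons, and one does not expect to find such a state in Fock space. In relativistic QED a version of this statement was derived by Buchholz \cite{Bu} from Gauss' law. In non-relativistic QED it becomes a question about concrete operators. The Hamiltonian of a free electron decomposes into operators $H(\xi)$ of fixed total momentum $\xi$, and one asks whether $E(\xi)=\inf\spec H(\xi)$ is an eigenvalue.

Hasler and Herbst \cite{HH} proved that it is not, for any nonzero coupling, provided $E$ is differentiable at $\xi$ and $\nabla E(\xi)\neq0$. They obtained the same result for charged ions, and suggested that for the electron the proviso is met at every $\xi\ne0$. It has been verified by renormalization group and multiscale methods for momenta in a fixed ball and for coupling below an unspecified, cutoff dependent bound; see \cite{Ch} for spin $1/2$ and \cite{BCFS,CFP,FP} for spin $0$. Hasler and Siebert constructed a ground state at $\xi=0$ \cite{HS1}, and infrared renormalized ground states for almost all $\xi$ in a ball \cite{HS2}. Their coupling is arbitrary, but with spin they assume that the regularized energy is smallest at $\xi=0$. For the massless Nelson model, whose study in this context goes back to Fr\"ohlich \cite{Fr}, ground states were excluded at all momenta by Dam \cite{Da} and by Dam and Hinrichs \cite{DH}. In that model even a particle at rest has an infinite cloud, so no lower bound on the velocity is needed. For non-relativistic QED we know of no result in the literature that covers all nonzero momenta, even for one value of the coupling.

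We prove three theorems for the model of \cite{HH}. The first says that at any nonzero coupling every eigenvector of $H(\xi)$ has mean velocity zero. It contains the theorem of \cite{HH}, needs no differentiability, and applies to embedded eigenvalues as well. It also holds for ions. The second excludes ground states of the electron outside an explicit ball, again at any coupling. The third determines all momenta with a ground state when $0<e^2\Lambda\le1/4$: the only one is $\xi=0$. At the physical value of the fine structure constant this covers all cutoffs up to $5.4\,mc^2$. The last two theorems make no assumption on $E$. For $e^2\Lambda>1/4$ we do not decide whether ground states occur at nonzero momenta inside the ball.

The first theorem is a virial argument with dilated Weyl operators. Such operators are a familiar probe of the field at spatial infinity, see \cite{Ku}, and the physical idea is that of \cite{Bu}. We average them over space-time translations, which makes all commutators bounded. The third theorem rests on an inequality which takes the place of a spectral gap: on vectors orthogonal to the vacuum, $H(\xi)-E(\xi)$ dominates a multiple of the energy of the softest photon. Decomposing a Fock vector by its extreme particle is standard in quantum stochastic calculus \cite{AL}, and our use of it may be viewed as a continuous version of Pizzo's addition of photon shells \cite{Pi}. It requires no induction over scales, which is why the constants can be computed.

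Section \ref{sec:fock} fixes the notation. The results for the electron are stated in Section \ref{sec:el} and proved in Sections \ref{sec:any} and \ref{sec:all}. Ions are treated in Sections \ref{sec:ion} and \ref{sec:ionproof}.

\section{The Photon Fock Space}\label{sec:fock}

Let $\FF$ be the symmetric Fock space over $\hh=L^2(\Z_2\times\R^3)$, with vacuum $\Omega$. We write $\uk=(\lambda,k)$ and $\int d\uk=\sum_\lambda\int dk$. Scalar products are antilinear in the first argument. For $\varphi=(\varphi^{(n)})_{n\ge0}$ and almost every $\uk$ put
\[
(a_\uk\varphi)^{(n)}(\uk_1,\dots,\uk_n)=\sqrt{n+1}\,\varphi^{(n+1)}(\uk,\uk_1,\dots,\uk_n).
\]
Then $a(f)=\int\overline{f(\uk)}a_\uk\,d\uk$, and $a^*(f)$ is its adjoint. The field energy and momentum are $H_f=d\Gamma(|k|)$ and $P_f=d\Gamma(k)$. The Weyl operator $W(f)=\exp(a^*(f)-a(f))$ preserves the domain of the self-adjoint field $\Phi(h)=a(h)+a^*(h)$, and
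\begin{equation}\label{weyl}
[\Phi(h),W(f)]=2\re(h,f)\,W(f).
\end{equation}
We keep this notation when $\FF$ is tensored with another Hilbert space.

For $0\le t\le\infty$ let $\Pi_t$ be the projection onto the vectors all of whose photons have $|k|>t$. Thus $\Pi_0=1$, and $\Pi_\infty$ projects onto the vacuum sector. We set
\[
\varphi_\uk:=\Pi_{|k|}\,a_\uk\varphi .
\]
This is the amplitude for $\uk$ to be the softest photon of $\varphi$. Splitting each $n$-photon integral according to which variable has the smallest modulus, we get
\begin{equation}\label{soft}
(\Pi_t\varphi,\Pi_t\psi)=(\Pi_\infty\varphi,\Pi_\infty\psi)+\int_{|k|>t}(\varphi_\uk,\psi_\uk)\,d\uk .
\end{equation}

\section{The Electron: Model and Results}\label{sec:el}

Fix $0<\Lambda<\infty$ and let $g(k)=(16\pi^3|k|)^{-1/2}\,1_{\{|k|\le\Lambda\}}$. The polarization vectors $\eps_\uk\in\R^3$ are measurable functions of $\lambda$ and $\hat k=k/|k|$, and together with $\hat k$ they form an orthonormal basis. The vector potential is
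\[
A(x)=\int g(k)\,\eps_\uk\big(e^{ik\cdot x}a_\uk+e^{-ik\cdot x}a_\uk^*\big)\,d\uk .
\]
Let $\sigma$ be the vector of Pauli matrices. The fiber of $\{\sigma\cdot(-i\nabla+eA(x))\}^2+H_f$ at total momentum $\xi$ is the operator on $\C^2\otimes\FF$ given by
\[
H(\xi)=D(\xi)^2+H_f,\qquad D(\xi)=\sigma\cdot v(\xi),\qquad v(\xi)=\xi-P_f+eA(0).
\]
As in \cite{HH}, the electron mass is $m=1/2$ and $c=1$. The velocity is $2v(\xi)$ and the fine structure constant is $\alpha=e^2/4\pi$. We quote the following fact \cite{Hi,LMS,HS1}.

\begin{lemma}\label{lem:sa}
For all real $e$ and all $\xi$, the operator $H(\xi)$ is self-adjoint on $\Dom(P_f^2+H_f)$. The same holds if $g$ is replaced by $g\,1_{\{|k|>\mu\}}$ with $\mu>0$.
\end{lemma}

Hence the form domain of $H(\xi)$ is $\QQ=\Dom((P_f^2+H_f)^{1/2})$, with equivalent form norms, and the components of $v(\xi)$ are bounded on $\QQ$. We write $(\varphi,H(\xi)\psi)$ also for the form $(D(\xi)\varphi,D(\xi)\psi)+(H_f^{1/2}\varphi,H_f^{1/2}\psi)$ on $\QQ$. A core is the space $\CC$ of vectors with finitely many photons, all having momenta in some compact subset of $\R^3\setminus\{0\}$. We have
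\begin{equation}\label{shift}
H(\xi+p)=H(\xi)+2p\cdot v(\xi)+p^2 .
\end{equation}
Let $E(\xi)=\inf\spec H(\xi)\ge0$. By \eqref{shift}, $E(\xi)-\xi^2$ is an infimum of affine functions and so is concave. In particular all one-sided directional derivatives of $E$ exist. Fibers with the same $r=|\xi|$ are unitarily equivalent by a rotation. We therefore also write $E(r)$, and $E'_\pm(r)$ for the right and left derivatives.

\begin{theorem}\label{thm:vel}
Let $e\neq0$ and $\xi\in\R^3$. If $\psi$ and $\psi'$ are eigenvectors of $H(\xi)$ with the same eigenvalue, then $(\psi,v(\xi)\psi')=0$. Consequently, if $H(\xi)$ has a ground state, then
\[
E(\xi+p)\le E(\xi)+p^2\qquad\text{for all }p\in\R^3 .
\]
In particular there is no ground state if some one-sided directional derivative of $E$ at $\xi$ is positive.
\end{theorem}

At points of differentiability the last sentence is the theorem of \cite{HH}. Since the eigenvalue is arbitrary, we also find that no continuous branch of eigenvalues can have a nonconstant energy.

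\begin{corollary}\label{cor:null}
Let $e\ne0$. The set of real numbers which are eigenvalues of $H(\xi)$ for at least one $\xi$ has Lebesgue measure zero.
\end{corollary}

For the other two theorems we introduce
\[
\gamma=\frac{e^2}{2\pi^2},\qquad \kappa=\gamma\Lambda,\qquad r_*=\kappa\Lambda+\sqrt{(1+2\kappa)\kappa\Lambda}.
\]

\begin{theorem}\label{thm:large}
Let $e\ne0$ and $\Lambda$ be arbitrary. Then $E'_+(r)>0$ for $r>r_*$, and $H(\xi)$ has no ground state for $|\xi|>r_*$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $0<e^2\Lambda\le1/4$. Then $E'_+(r)>0$ for every $r>0$, and $H(\xi)$ has a ground state if and only if $\xi=0$.
\end{theorem}

For $\alpha=1/137$ the hypothesis of Theorem \ref{thm:all} holds when $\Lambda\le2.7=5.4\,mc^2$. The proof gives $E(r)-E(0)\ge\frac35r^2$ for small $r$, which is an upper bound on the effective mass. Bounds in the opposite direction, for spin $0$ and any coupling, were recently obtained by Futakuchi \cite{Fu}. For $e^2\Lambda>1/4$, our results leave undecided only those nonzero momenta for which $r\le r_*$ and $E'_+(r)\le0\le E'_-(r)$.

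\section{The Electron: Proofs for Arbitrary Coupling}\label{sec:any}

We start with the operators used in the virial argument.

\begin{lemma}\label{lem:X}
There is a set of vectors $b$ spanning $\R^3$, for each of which there are bounded operators $X_s$ on $\FF$, $0<s<\Lambda$, with the following properties. Both $X_s$ and $X_s^*$ preserve the domains of $H_f$ and of the components of $P_f$ and $A(x)$. The operators
\[
s^{-1}[H_f,X_s],\qquad s^{-1}[P_f,X_s],\qquad s^{-1}[A(x),X_s]
\]
are bounded uniformly in $s$ and $x$. For fixed $x$ they converge weakly, as $s\to0$, to $0$, $0$ and $b$ respectively.
\end{lemma}

\begin{proof}
Let $n$ be a unit vector and $f(\uk)=n\cdot\eps_\uk\,1_{\{|k|\le1\}}$. For $z=(y_0,y)\in\R\times\R^3$ and $\zeta\in L^1(\R^4)$ define
\[
f_{s,z}(\lambda,k)=s^{-3/2}e^{i(y_0|k|-y\cdot k)/s}f(\lambda,k/s),\qquad X_s(\zeta)=\int\zeta(z)W(f_{s,z})\,dz .
\]
Then $\|X_s(\zeta)\|\le\|\zeta\|_1$. As $s\to0$, the vectors $f_{s,z}$ have constant norm and tend weakly to zero. Evaluation between coherent states shows that $W(f_{s,z})\to e^{-\|f\|^2/2}$ weakly. By dominated convergence,
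\begin{equation}\label{weaklim}
X_s(\zeta)\to e^{-\|f\|^2/2}\int\zeta(z)\,dz\qquad\text{weakly}.
\end{equation}

Let $\zeta\in C_0^\infty(\R^4)$ be real. Conjugation with $e^{i\theta H_f}$ changes $y_0$ to $y_0+s\theta$ in $W(f_{s,z})$. Conjugation with $e^{i\theta P_{f,l}}$ changes $y_l$ to $y_l-s\theta$. In $X_s(\zeta)$ these shifts can be moved onto $\zeta$, so the conjugated operators are norm differentiable in $\theta$. Hence $X_s(\zeta)$ preserves the domains of the generators, and
\[
i[H_f,X_s(\zeta)]=-sX_s(\partial_{y_0}\zeta),\qquad i[P_{f,l},X_s(\zeta)]=sX_s(\partial_{y_l}\zeta).
\]
The derivatives of $\zeta$ have integral zero, so \eqref{weaklim} gives the first two limits.

Define the bounded continuous function
\[
\mathcal A(y_0,y)=2\re\int(16\pi^3|k|)^{-1/2}\,\eps_\uk\, f(\uk)\,e^{i(y_0|k|-y\cdot k)}\,d\uk .
\]
For $s<\Lambda$, formula \eqref{weyl} and a change of variables give
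\[
[A(x),X_s(\zeta)]=s\int\zeta(z)\,\mathcal A(y_0,y-sx)\,W(f_{s,z})\,dz .
\]
Here the domain is preserved because the components of $A(x)$ are closed. As $s\to0$ the scalar factor in the integrand tends to $\zeta\mathcal A$ in $L^1$. So the third limit holds for $X_s=X_s(\zeta)$, with $b=e^{-\|f\|^2/2}\int\zeta\mathcal A$. The adjoint $X_s^*$ has the same form with $-f$ in place of $f$.

Finally $n\cdot\mathcal A(0)>0$. If $\zeta\ge0$ is nonzero and supported near $0$, then $n\cdot b>0$. As $n$ is arbitrary, the vectors $b$ span $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vel}]
Write $D=D(\xi)$. The operators $X_s$ and $X_s^*$ map $\Dom H(\xi)$ into $\QQ$, and $C_s=s^{-1}[D,X_s]$ converges weakly to $e\,\sigma\cdot b$. Since the two eigenvalues agree,
\begin{align*}
0&=s^{-1}\big\{(\psi,H(\xi)X_s\psi')-(X_s^*\psi,H(\xi)\psi')\big\}\\
&=(D\psi,C_s\psi')+(\psi,C_sD\psi')+s^{-1}(\psi,[H_f,X_s]\psi').
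\end{align*}
Let $s\to0$ and use $D\,\sigma\cdot b+\sigma\cdot b\,D=2b\cdot v(\xi)$. We obtain $2e\,b\cdot(\psi,v(\xi)\psi')=0$ for a spanning set of vectors $b$, which is the first assertion. If $\psi$ is a normalized ground state, then \eqref{shift} gives $E(\xi+p)\le(\psi,H(\xi+p)\psi)=E(\xi)+p^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:null}]
Fix a unit vector $n$ and $R<\infty$. It suffices to consider triples $(r,\nu,\psi)$ with $r,\nu\in[0,R]$, $\|\psi\|=1$ and $H(rn)\psi=\nu\psi$. For these, $\|n\cdot v(rn)\psi\|\le C$ with $C$ independent of the triple. For two triples, \eqref{shift} and Theorem \ref{thm:vel} give
\[
(\nu'-\nu)(\psi',\psi)=2(r'-r)\big(\psi'-\psi,\,n\cdot v(rn)\psi\big)+(r'-r)^2(\psi',\psi).
\]
If $\|\psi'-\psi\|\le\delta\le1$, then $|(\psi',\psi)|\ge1/2$, and so
\begin{equation}\label{sard}
|\nu'-\nu|\le4C\delta|r'-r|+|r'-r|^2 .
\end{equation}
By separability the unit sphere is a countable union of sets of diameter at most $1$. Let $U$ be one of them. By \eqref{sard}, the triples with $\psi\in U$ satisfy $\nu=F(r)$, where $F$ is a Lipschitz function on some set $I\subset[0,R]$. Extend $F$ to a Lipschitz function on $\R$.

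Now cover $U$ by countably many sets of diameter at most $\delta$. This covers $I$ by countably many sets, each of which has at most countably many isolated points. Hence \eqref{sard} gives $|F'|\le4C\delta$ almost everywhere on $I$. As $\delta$ is arbitrary, $F'=0$ almost everywhere on $I$. A Lipschitz function maps null sets, and also the set where its derivative vanishes, to null sets. So $F(I)$ is a null set.
\end{proof}

From now on we often use
\begin{equation}\label{radial}
\int e^2g(k)^2F(|k|)\,d\uk=\gamma\int_0^\Lambda tF(t)\,dt .
\end{equation}
An extra factor $(n\cdot\eps_\uk)^2$ on the left, with $|n|=1$, multiplies the right side by $1/3$. Let $\CC_\Lambda$ consist of the vectors in $\CC$ that have no photon with $|k|>\Lambda$. Bounds like the following are well known, compare \cite{Fr,LMS}.

\begin{lemma}\label{lem:bounds}
{\rm(a)} The function $E$ is Lipschitz with constant $1$, and $E(\xi)$ is the infimum of $(\varphi,H(\xi)\varphi)$ over unit vectors $\varphi\in\CC_\Lambda$.

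{\rm(b)} For $0\le\beta\le1$ we have $E(r)\ge\beta r-(1+2\kappa)\beta^2/4$.
\end{lemma}

\begin{proof}
(a) Call this infimum $E^\Lambda(\xi)$. Let $\varphi\in\CC_\Lambda$ and $0<|k|<\Lambda$. Take unit vectors $f_j\in\hh$ whose supports shrink to $k$. They tend weakly to zero, so $(a^*(f_j)\eta,a^*(f_j)\eta')\to(\eta,\eta')$ for all $\eta,\eta'$ with finitely many photons. Moreover
\[
D(\xi+k)a^*(f_j)\varphi-a^*(f_j)D(\xi)\varphi\to0,\qquad H_fa^*(f_j)\varphi-a^*(f_j)(H_f+|k|)\varphi\to0 .
\]
Hence $E^\Lambda(\xi+k)\le E^\Lambda(\xi)+|k|$, and by iteration this holds for all $k$. In a general vector of $\CC$ the photons with $|k|>\Lambda$ do not interact. Fixing their momenta $k_j$ leaves the form of $H(\xi-\sum k_j)+\sum|k_j|$ on $\CC_\Lambda$, which is bounded below by $E^\Lambda(\xi)$. Thus $E=E^\Lambda$.

(b) Let $\xi=rn$ with $|n|=1$, and let $\beta<1$. By \eqref{shift},
\begin{align*}
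H(\xi)&=H(\xi-\beta n/2)+\beta n\cdot v(\xi)-\beta^2/4\\
&\ge\beta r-\beta^2/4+d\Gamma(|k|-\beta n\cdot k)+e\beta\, n\cdot A(0).
\end{align*}
Completing the square, the last two terms are together at least
\[
-\beta^2\int\frac{e^2g(k)^2(n\cdot\eps_\uk)^2}{|k|-\beta n\cdot k}\,d\uk
=-\frac{\kappa\beta^2}{2}\int_0^1\frac{1-x^2}{1-\beta^2x^2}\,dx\ge-\frac{\kappa\beta^2}2 .
\]
The case $\beta=1$ follows by taking the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For $0<s<1$ let $U_s$ be the second quantization of the dilation $f\mapsto s^{-3/2}f(\lambda,k/s)$. Then
\[
U_s^*H_fU_s=sH_f,\qquad U_s^*D(s\xi)U_s=s\big(D(\xi)+e\,\sigma\cdot A'\big),
\]
where $A'$ is the vector potential at the origin of the modes $\Lambda<|k|\le\Lambda/s$. For a unit vector $\varphi\in\CC_\Lambda$, the vector $e\,\sigma\cdot A'\varphi$ is orthogonal to $D(\xi)\varphi$ and has squared norm $\kappa\Lambda(s^{-2}-1)/2$. Using $U_s\varphi$ as a trial vector, together with $s^2\le s$ and Lemma \ref{lem:bounds}(a), we get
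\[
E(r)\le sE(r/s)+\tfrac12\kappa\Lambda(1-s^2).
\]
Equality holds at $s=1$, and differentiating there gives
\[
rE'_+(r)\ge E(r)-\kappa\Lambda .
\]
Lemma \ref{lem:bounds}(b) with $\beta=\min\{1,2\sqrt{\kappa\Lambda/(1+2\kappa)}\}$ shows that $E(r)>\kappa\Lambda$ for $r>r_*$. So $E'_+(r)>0$ there, and Theorem \ref{thm:vel} excludes a ground state.
\end{proof}

\section{The Electron: Proof for All Momenta}\label{sec:all}

If $E'_+(r)\le0$, then concavity gives $E(2r)-E(0)\le\frac12(2r)^2$. The main task is therefore a quadratic lower bound near the origin with a constant larger than $1/2$.

Let $G_\uk=eg(k)\,\sigma\cdot\eps_\uk$, which is $eg(k)$ times a self-adjoint unitary matrix. The commutation relations give $a_\uk D(\xi)=D(\xi-k)a_\uk+G_\uk$, and hence
\begin{equation}\label{pull}
a_\uk H(\xi)=(H(\xi-k)+|k|)a_\uk+V_\uk(\xi),\qquad V_\uk(\xi)=D(\xi-k)G_\uk+G_\uk D(\xi).
\end{equation}
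The first lemma is the analogue of \eqref{soft} for the energy.

\begin{lemma}\label{lem:ito}
Let $\varphi\in\CC$ with $\Pi_\infty\varphi=0$, and let $t\ge0$. Then
\[
(\Pi_t\varphi,H(\xi)\Pi_t\varphi)=\int_{|k|>t}\Big\{\big(\varphi_\uk,(H(\xi-k)+|k|)\varphi_\uk\big)+2\re\big(\varphi_\uk,V_\uk(\xi)\Pi_{|k|}\varphi\big)\Big\}\,d\uk .
\]
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $\Pi_t\varphi$, we may take $t=0$. Normal ordering writes $H(\xi)$ as a finite sum, closed under taking adjoints, of monomials
\[
M=\int a^*(Y)\,w(Y,Z;P_f,H_f)\,a(Z)\,dY\,dZ .
\]
Here $Y$ and $Z$ are possibly empty lists of photon variables, $a(Z)=\prod_{\uk\in Z}a_\uk$, and $w$ is a matrix valued polynomial in $P_f$ and $H_f$. We have $a_\uk M=M^{(k)}a_\uk+M_\uk$. In $M^{(k)}$ the pair $(P_f,H_f)$ is replaced by $(P_f+k,H_f+|k|)$, and $M_\uk$ is the sum of the terms obtained by deleting one creation operator and setting its variable equal to $\uk$. Summed over all monomials, these are the operators $H(\xi-k)+|k|$ and $V_\uk(\xi)$ of \eqref{pull}.

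Let $\rho$ be the smallest modulus of a variable in $Y$ or $Z$, with $\rho=\infty$ if there is none. By \eqref{soft}, the integrand of $(\varphi,M\varphi)$ is
\begin{align*}
\big(a(Y)\varphi,w\,a(Z)\varphi\big)={}&\int_{|k|<\rho}\big(a(Y)\varphi_\uk,\,w(Y,Z;P_f+k,H_f+|k|)\,a(Z)\varphi_\uk\big)\,d\uk\\
&+\big(\Pi_\rho a(Y)\varphi,\,w\,\Pi_\rho a(Z)\varphi\big).
\end{align*}
We integrate this over $Y$ and $Z$. All integrals converge absolutely, because $\varphi\in\CC$ and $g\in L^2$ has bounded support. In the first term the restriction $|k|<\rho$ may be dropped, since $\varphi_\uk$ contains no photon softer than $k$. This term therefore gives $\int(\varphi_\uk,M^{(k)}\varphi_\uk)\,d\uk$.

The second term vanishes if $\rho=\infty$. Otherwise, almost everywhere, exactly one variable $\uk$ has modulus $\rho$. If $\uk\in Y$, then
\[
\Pi_\rho a(Y)\varphi=a(Y\setminus\uk)\varphi_\uk,\qquad\Pi_\rho a(Z)\varphi=a(Z)\Pi_{|k|}\varphi .
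\]
Again the restriction on the other variables may be dropped, and we obtain $\int(\varphi_\uk,M_\uk\Pi_{|k|}\varphi)\,d\uk$. The case $\uk\in Z$ gives the complex conjugate of the corresponding expression for $M^*$. Summing over the monomials proves the lemma.
\end{proof}

For the rest of this section let $0<e^2\Lambda\le1/4$, and put $\tau=\min\{\kappa\Lambda/2,\ \kappa+5\kappa^2\}$. Then
\begin{equation}\label{numbers}
\kappa\le\frac1{8\pi^2}<0.01267,\qquad \tfrac43\kappa<0.13^2,\qquad \tau<0.0135,\qquad \frac\tau\Lambda<\frac1{157}.
\end{equation}

We introduce an infrared cutoff $0<\mu<\min\{1,\Lambda\}$. Let $H_\mu(\xi)$ be the operator on the range of $\Pi_\mu$ obtained by restricting the form of $H(\xi)$ to $\QQ_\mu=\Pi_\mu\QQ$. Up to the constant $\gamma\mu^2/2$, it is the restriction of the second operator in Lemma \ref{lem:sa} to a reducing subspace. So $\CC_\mu=\Pi_\mu\CC$ is a core for it.

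Let $E_\mu(\xi)=\inf\spec H_\mu(\xi)$. Like $E$, this function is continuous and rotation invariant. Since $\bigcup_\mu\CC_\mu=\CC$, we have $E_\mu\downarrow E$ as $\mu\downarrow0$. By Lemma \ref{lem:bounds}(b), $E_\mu$ attains its minimum $E_*$ at some point $\xi_0$. At this stage we do not know that $\xi_0=0$.

The next bound uses a cancellation between the spin and orbital contributions to the self-energy, known from perturbation theory \cite{HaSe}.

\begin{lemma}\label{lem:self}
We have $E_*\le E_\mu(0)\le\tau$.
\end{lemma}

\begin{proof}
A unit vector $\chi_0\in\C^2\otimes\Omega$ has energy $\kappa\Lambda/2$, which settles the case $\Lambda\le2$. For $\Lambda>2$ we also try $\chi=\chi_0+\chi_1+\chi_2$, where
\begin{align*}
\chi_1&=\int_{|k|>2}a_\uk^*\,(\sigma\cdot k)^{-1}G_\uk\,\chi_0\,d\uk,\\
\chi_2&=\iint_{|k'|>2|k|>4}a_{\uk'}^*a_\uk^*\,\big(\sigma\cdot(k+k')\big)^{-1}G_{\uk'}(\sigma\cdot k)^{-1}G_\uk\,\chi_0\,d\uk\,d\uk' .
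\end{align*}
The number $l=\gamma\log(\Lambda/2)$ satisfies $l\le\kappa/5$ and $\Lambda l^2\le\kappa^2/3$. In $\chi_2$ we have $|k+k'|\ge|k'|/2$ and $|k|+|k'|\le3|k'|/2$. So \eqref{radial} gives
\[
\|\chi_2\|^2\le2l^2,\qquad(\chi,H_f\chi)\le\gamma(\Lambda-2)+6\kappa l\le\kappa-2\gamma+1.2\kappa^2 .
\]
With $G^+=\int G_\uk a_\uk^*\,d\uk$ and $G^-=(G^+)^*$, we have
\[
D(0)\chi=(G^+\chi_0-\sigma\cdot P_f\chi_1)+(G^+\chi_1-\sigma\cdot P_f\chi_2)+G^+\chi_2+G^-\chi .
\]
The first term is the part of $G^+\chi_0$ with $|k|\le2$, and the second is the part of the double integral $G^+\chi_1$ with $|k'|\le2|k|$. The four terms are mutually orthogonal. Their squared norms are at most
\[
2\gamma,\qquad 2\int\frac{e^2g(k)^2}{|k|^2}\,2\gamma|k|^2\,d\uk=2\kappa^2,\qquad \frac{3\kappa\Lambda}2\|\chi_2\|^2\le\kappa^3,\qquad\kappa(\chi,H_f\chi).
\]
Hence $(\chi,H(0)\chi)\le\kappa+4.2\kappa^2+2.2\kappa^3\le\kappa+5\kappa^2$. Since $\chi\in\CC_\mu$ and $\|\chi\|\ge1$, the lemma follows.
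\end{proof}

We set
\[
\Delta(\xi)=E_\mu(\xi)-E_*,\qquad L_k(\xi)=H_\mu(\xi-k)+|k|-E_\mu(\xi),
\]
and call $\xi$ \emph{low} if $\Delta(\xi)\le1.1\tau$. For a unit vector $\eta\in\QQ_\mu$, the function $\xi\mapsto(\eta,H(\xi)\eta)-E_*$ has the form $|\xi-a|^2+c$ with $c\ge0$. Its square root is Lipschitz with constant $1$, and so is the infimum $\sqrt\Delta$ of these square roots. Thus $\Delta(\xi-k)\ge\Delta(\xi)-2|k|\sqrt{\Delta(\xi)}$. For low $\xi$, \eqref{numbers} and Lemma \ref{lem:self} now give $L_k(\xi)\ge\frac34|k|$ and $E_\mu(\xi)\le2.1\tau$. Consequently, for low $\xi$ and $\eta\in\QQ_\mu$,
\begin{equation}\label{control}
\|\eta\|^2\le\frac4{3|k|}(\eta,L_k(\xi)\eta),\qquad\|D(\xi-k)\eta\|^2\le\Big(1+\frac{2.8\tau}{|k|}\Big)(\eta,L_k(\xi)\eta).
\end{equation}

The following inequality is our substitute for a spectral gap. Its constant does not depend on $\mu$.

\begin{lemma}\label{lem:hardy}
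Let $\xi$ be low, and let $\varphi\in\QQ_\mu$ with $\Pi_\infty\varphi=0$. Then $\varphi_\uk\in\QQ_\mu$ for almost every $\uk$, and
\[
q(\varphi):=\big(\varphi,(H(\xi)-E_\mu(\xi))\varphi\big)\ \ge\ 0.48\,S(\varphi),\qquad S(\varphi):=\int(\varphi_\uk,L_k(\xi)\varphi_\uk)\,d\uk .
\]
Moreover $E_\mu(\xi)$ is an eigenvalue of $H_\mu(\xi)$, and $\Pi_\infty$ maps its eigenspace bijectively onto $\C^2\otimes\Omega$.
\end{lemma}

\begin{proof}
\step1 The inequality holds for $\varphi\in\CC_\mu$.

\medskip
Let $S=S(\varphi)$, $F(t)=\|\Pi_t\varphi\|^2$ and $q^*=\sup_tq(\Pi_t\varphi)<\infty$. By \eqref{soft}, $F(t)=\int_{|k|>t}\|\varphi_\uk\|^2d\uk$. So Fubini's theorem and \eqref{control} give
\[
\int_0^\Lambda F(t)\,dt\le\frac43S,\qquad\int_0^\Lambda tF(t)\,dt\le\frac\Lambda2\cdot\frac43S .
\]
By Lemma \ref{lem:ito} and \eqref{soft}, for all $t\ge0$,
\begin{equation}\label{error}
\Big|q(\Pi_t\varphi)-\int_{|k|>t}(\varphi_\uk,L_k(\xi)\varphi_\uk)\,d\uk\Big|\le2T_1+2T_2,
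\end{equation}
where
\[
T_1=\int|e|g(k)\,\|D(\xi-k)\varphi_\uk\|\,F(|k|)^{1/2}d\uk,\qquad
T_2=\int|e|g(k)\,\|\varphi_\uk\|\,\|D(\xi)\Pi_{|k|}\varphi\|\,d\uk .
\]
We have $\|D(\xi)\Pi_t\varphi\|^2\le q^*+2.1\tau F(t)$ and $2.8\tau\le0.02\Lambda$. The Cauchy--Schwarz inequality, \eqref{control} and \eqref{radial} yield
\begin{align*}
T_1^2&\le S\,\gamma\int_0^\Lambda(t+2.8\tau)F(t)\,dt\le\tfrac43\kappa\cdot0.52\,S^2,\\
T_2^2&\le\tfrac43S\,\gamma\int_0^\Lambda\big(q^*+2.1\tau F(t)\big)\,dt\le\tfrac43\kappa\,S\,(q^*+0.02S).
\end{align*}
By \eqref{numbers}, $2T_1\le0.19S$ and $2T_2\le0.26\sqrt{S(q^*+0.02S)}$. Now \eqref{error} gives
\[
q^*\le1.19S+0.26\sqrt{S(q^*+0.02S)},
\]
which implies $q^*\le1.52S$. Therefore $2T_2\le0.33S$, and \eqref{error} at $t=0$ gives $q(\varphi)\ge0.48S$.

\step2 The inequality holds for $\varphi\in\QQ_\mu$.

\medskip
Approximate $\varphi$ in the form norm by vectors $\varphi_j\in\CC_\mu$ with $\Pi_\infty\varphi_j=0$. By \eqref{soft}, along a subsequence $(\varphi_j)_\uk\to\varphi_\uk$ for almost every $\uk$. The closed form of $L_k(\xi)$, extended by $+\infty$ outside $\QQ_\mu$, is lower semicontinuous. The claim follows from Fatou's lemma.

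\step3 The assertions about the eigenspace hold.

\medskip
By \eqref{soft} and \eqref{control}, $q(\varphi)\ge0.36\mu\|\varphi\|^2$ on the kernel of $\Pi_\infty$, which has codimension two. By the min-max principle $E_\mu(\xi)$ is an eigenvalue, and $\Pi_\infty$ is injective on its eigenspace. For surjectivity we use Kramers degeneracy, as in \cite{LMS2}. Let $\Theta$ be complex conjugation of all components followed by $i\sigma_2$. It commutes with $v(\xi)$, $H_f$ and every $\Pi_t$, and it anticommutes with $\sigma$. So it preserves the eigenspace. As $\Theta\chi\perp\chi$ for every $\chi$, the image of the eigenspace under $\Pi_\infty$ has dimension two.
\end{proof}

Next we need infrared bounds at the minimum $\xi_0$. The use of minimality in Step 1 below follows \cite{HS1}. A comparison of shifted fibers like that in Step 2 is also used in \cite{Fu}.

\begin{lemma}\label{lem:ir}
Let $\psi$ be a normalized ground state of $H_\mu(\xi_0)$ and let $u_\uk=a_\uk\psi$. Then $(\psi,v(\xi_0)\psi)=0$, and $u_\uk\in\QQ_\mu$ for almost every $\uk$. With $m_\uk=(u_\uk,L_k(\xi_0)u_\uk)$ we have
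\[
I_1:=\int\frac{m_\uk}{|k|}\,d\uk\le1.36\kappa,\qquad I_2:=\tau\int\frac{\|u_\uk\|^2}{|k|}\,d\uk\le0.08\kappa .
\]
\end{lemma}

\begin{proof}
Write $L=H_\mu(\xi_0)-E_*$, $L_k=L_k(\xi_0)$, $v=v(\xi_0)$ and $t=|k|$. By minimality, $L_k\ge t$ and
\begin{equation}\label{min}
L+2p\cdot v+p^2\ge0\qquad\text{on }\QQ_\mu,\text{ for all }p\in\R^3 .
\end{equation}

\step1 Let $n$ be a unit vector and $w_n=2\Pi_\mu\, n\cdot v\psi$. Then $(\psi,w_n)=0$, and
\begin{equation}\label{sumrule}
\|(L+t)^{-1/2}w_n\|\le1\quad(t>0),\qquad\int_0^\infty\|(L+t)^{-1}w_n\|^2dt\le1 .
\end{equation}
Evaluate \eqref{min} with $p=hn$ on $\psi+h\eta$, and let $h\to0$ from both sides. The first order gives $(\psi,w_n)=0$. The second order gives $(\eta,L\eta)+2\re(\eta,w_n)+1\ge0$. Taking $\eta=-(L+t)^{-1}w_n$ yields the first bound in \eqref{sumrule}. By the spectral theorem the integral equals $\lim_{t\downarrow0}\|(L+t)^{-1/2}w_n\|^2$, which gives the second.

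\step2 Pointwise bounds.

\medskip
We have $u_\uk=0$ for $t\le\mu$. Test the eigenvalue equation against $a^*(f)\eta$, where $\eta\in\CC_\mu$ and $f$ has compact support in $\{|k|>\mu\}$. By \eqref{pull}, $(L_k\eta,u_\uk)=-(\eta,V_\uk(\xi_0)\psi)$ for almost every $\uk$ with $t>\mu$. Letting $\eta$ run through a countable common core of the operators $L_k$, we obtain the pull-through formula
\[
u_\uk=-L_k^{-1}\Pi_\mu V_\uk(\xi_0)\psi .
\]
In particular $u_\uk\in\QQ_\mu$ and $m_\uk=-(u_\uk,V_\uk(\xi_0)\psi)$. Since $E_*\le\tau$,
\begin{equation}\label{ubound}
t\|u_\uk\|^2\le m_\uk,\qquad\|D(\xi_0-k)u_\uk\|^2\le m_\uk+(\tau-t)\|u_\uk\|^2,\qquad\|D(\xi_0)\psi\|^2\le\tau .
\end{equation}
Inserting the expression \eqref{pull} for $V_\uk$, we find
\begin{equation}\label{hard}
m_\uk\le e^2g(k)^2\big(1+\sqrt{\tau/t}\,\big)^2\qquad\text{for }t\ge\tau .
\end{equation}

Now let $\mu<t<\tau$. Taking $p=\pm k/\sqrt t$ in \eqref{min} gives $\pm2k\cdot v\le\sqrt t\,(L+t)$ on $\QQ_\mu$. Therefore, as forms,
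\[
L_k=L+t-2k\cdot v+t^2=(L+t)^{1/2}(1+B)(L+t)^{1/2},\qquad\|B\|\le\sqrt t+t .
\]
By \eqref{numbers}, $\|(1+B)^{-1}\|\le1.15$ and $\|(1+B)^{-1}-1\|\le1.3\sqrt t$. With $n=\eps_\uk$ we have
\[
\Pi_\mu V_\uk(\xi_0)\psi=eg(k)\big(w_n-(\sigma\cdot k)(\sigma\cdot n)\psi\big),
\]
and the last vector in the bracket has norm $t$. So \eqref{sumrule} and $L_k\ge t$ give
\begin{equation}\label{softb}
m_\uk\le1.15\,e^2g^2(1+\sqrt t)^2\le2e^2g^2,\qquad\|u_\uk\|\le|e|g\,\big(\|(L+t)^{-1}w_n\|+1.3+1\big).
\end{equation}

\step3 Integration.

\medskip
The vector $n=\eps_\uk$ does not depend on $t$. Integrating first over $t$ and using \eqref{sumrule} and \eqref{softb}, we see that the region $t<\tau$ contributes at most $2\gamma\tau$ to $I_1$, and at most $\gamma\tau(1+2.3\sqrt\tau)^2\le2\gamma\tau$ to $I_2$. In the region $t\ge\tau$ we use \eqref{hard} and $\|u_\uk\|^2\le m_\uk/t$. With $x=\tau/\Lambda$ the result is
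\[
I_1\le\kappa\big(1+4\sqrt x+x\log(1/x)\big),\qquad I_2\le\kappa x\big(7+\log(1/x)\big).
\]
Both right sides increase with $x\in(0,1/157]$, and their values at $x=1/157$ are below the asserted bounds.
\end{proof}

\begin{proposition}\label{prop:mass}
We have $\xi_0=0$, and $E(r)-E(0)\ge\min\{0.6\,r^2,\ 1.1\tau\}$ for all $r\ge0$.
\end{proposition}

\begin{proof}
Let $\xi=\xi_0+p$ be low, with $p\ne0$, and write $\Delta=\Delta(\xi)$. By Lemma \ref{lem:hardy} there are a normalized ground state $\psi$ of $H_\mu(\xi_0)$ and a ground state $\psi'$ of $H_\mu(\xi)$ with $\Pi_\infty\psi'=\Pi_\infty\psi$. Put $\varphi=\psi-\psi'$, and let $q$ and $S$ be the forms of Lemma \ref{lem:hardy} at $\xi$. The two eigenvalue equations, \eqref{shift} and $(\psi,v(\xi_0)\psi)=0$ give
\[
q(\varphi)=q(\psi)=p^2-\Delta,\qquad q(\varphi)=\big(\varphi,(2p\cdot v(\xi_0)+p^2-\Delta)\psi\big).
\]
The first identity shows that $\Delta\le p^2$, so that $\Delta\le|p|\sqrt{1.1\tau}$. To the second we apply \eqref{soft}, using
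\[
a_\uk\big(2p\cdot v(\xi_0)+p^2\big)\psi=2eg(k)\,p\cdot\eps_\uk\,\psi+\big(D(\xi-k)\,\sigma\cdot p+\sigma\cdot p\,D(\xi_0-k)\big)u_\uk .
\]
This yields
\begin{align*}
q(\varphi)\le|p|\int\Big\{&2|e|g(k)\,|\hat p\cdot\eps_\uk|\,\|\varphi_\uk\|+\|D(\xi-k)\varphi_\uk\|\,\|u_\uk\|\\
&+\|\varphi_\uk\|\,\|D(\xi_0-k)u_\uk\|+\sqrt{1.1\tau}\,\|\varphi_\uk\|\,\|u_\uk\|\Big\}\,d\uk .
\end{align*}
Let $I_0=\int\|u_\uk\|^2d\uk\le I_1$. By the Cauchy--Schwarz inequality, \eqref{control} and \eqref{ubound}, the integral of the $j$-th term is at most $K_jS(\varphi)^{1/2}$, where
\[
K_1^2=\tfrac{16}9\kappa,\qquad K_2^2=I_0+2.8I_2,\qquad K_3^2=\tfrac43(I_1-I_0+I_2),\qquad K_4^2=\tfrac43\cdot1.1\,I_2 .
\]
Lemma \ref{lem:ir} gives $K_4\le0.35\sqrt\kappa$ and
\[
(K_2+K_3)^2\le\tfrac73\big(K_2^2+\tfrac34K_3^2\big)=\tfrac73(I_1+3.8I_2)\le4\kappa .
\]
Hence $q(\varphi)\le3.7\sqrt\kappa\,|p|\,S(\varphi)^{1/2}$. Since $S(\varphi)\le q(\varphi)/0.48$, we conclude that
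\[
p^2-\Delta=q(\varphi)\le\frac{3.7^2\kappa}{0.48}\,p^2\le0.4\,p^2 .
\]
Thus $E_\mu(\xi)-E_*\ge\min\{0.6|\xi-\xi_0|^2,\,1.1\tau\}$ for every $\xi$, low or not. The minimizer of the rotation invariant function $E_\mu$ is therefore unique, and so $\xi_0=0$. Finally let $\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since $E(\xi)-\xi^2$ is even and concave, $E(r)\le E(0)+r^2$. By Lemma \ref{lem:self}, $E(0)\le\tau$. Suppose that $E'_+(r)\le0$ for some $r>0$. Then concavity gives
\[
E(r+h)\le E(r)+h^2\qquad\text{for }h\ge0 .
\]

First let $r\le1/4$. With $h=r$ we get $E(2r)-E(0)\le2r^2<0.6(2r)^2$. So Proposition \ref{prop:mass} forces $2r^2\ge1.1\tau$. On the other hand, Lemma \ref{lem:bounds}(b) with $\beta=4r$ gives $E(2r)\ge(4-8\kappa)r^2$. It follows that
\[
\tau\ge E(0)\ge2r^2(1-4\kappa)\ge1.1(1-4\kappa)\tau>\tau,
\]
a contradiction.

Next let $r>1/4$. By Lemma \ref{lem:bounds}(a), $E(r)\le E(\frac14)+r-\frac14\le\tau+r-\frac3{16}$. Taking $h=1/2$, and $\beta=1$ in Lemma \ref{lem:bounds}(b), we obtain
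\[
r+\tfrac14-\tfrac\kappa2\le E(r+\tfrac12)\le r+\tfrac1{16}+\tau ,
\]
which contradicts \eqref{numbers}. Hence $E'_+(r)>0$ for all $r>0$. By Theorem \ref{thm:vel}, $H(\xi)$ has no ground state for $\xi\ne0$.

For $\xi=0$, let $\psi_\mu$ be normalized ground states of $H_\mu(0)$. By Lemma \ref{lem:ir} their mean photon number is $I_0\le1.36\kappa<1/2$, so $\|\Pi_\infty\psi_\mu\|^2\ge1/2$. As $\Pi_\infty$ has finite rank, $\psi_\mu$ converges weakly to some $\psi\ne0$ along a sequence $\mu\to0$. The closed nonnegative form of $H(0)-E(0)$ is weakly lower semicontinuous, and its value on $\psi_\mu$ is $E_\mu(0)-E(0)\to0$. So it vanishes on $\psi$, and $\psi$ is a ground state.
\end{proof}

\section{The Ion: Model and Results}\label{sec:ion}

The second model of \cite{HH} consists of a spinless nucleus of mass $m_0$ and charge $Ze$, and $N$ electrons of mass $1$ and spin $1/2$. The particles interact through real pair potentials, each infinitesimally bounded with respect to the Laplacian on $\R^3$. Let $x_j$ be the position of the $j$-th electron relative to the nucleus, let $p_j=-i\nabla_{x_j}$, and let $V(x_1,\dots,x_N)$ be the total potential, which is symmetric in the electrons. The fiber Hamiltonian on $\big(\bigwedge^NL^2(\R^3;\C^2)\big)\otimes\FF$ is
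\[
H(\xi)=\frac{\pi_0^2}{2m_0}+\frac12\sum_{j=1}^N(\sigma_j\cdot\pi_j)^2+H_f+V,
\]
where
\[
\pi_0=\xi-\sum_{j=1}^Np_j-P_f-ZeA(0),\qquad\pi_j=p_j+eA(x_j).
\]
It is bounded below and self-adjoint on the domain of $\sum_jp_j^2+P_f^2+H_f$, see \cite{LMS}. Again we write $E(\xi)=\inf\spec H(\xi)$.

\begin{theorem}\label{thm:ion}
Let $e\ne0$ and $N\ne Z$. If $\psi$ and $\psi'$ are eigenvectors of $H(\xi)$ with the same eigenvalue, then $(\psi,\pi_0\psi')=0$. Consequently, if $H(\xi)$ has a ground state, then
\begin{equation}\label{ionineq}
E(\xi+p)\le E(\xi)+\frac{p^2}{2m_0}\qquad\text{for all }p\in\R^3 .
\end{equation}
In particular there is no ground state if some one-sided directional derivative of $E$ at $\xi$ is positive.
\end{theorem}

Neither rotation invariance nor a binding condition is assumed. Condition \eqref{ionineq} is preserved under limits, and this has the following consequence.

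\begin{corollary}\label{cor:ion}
Fix $\Lambda$, $m_0$, $V$ and $N\ne Z$. For every compact set $K\subset\R^3\setminus\{0\}$ there is $e_K>0$ such that $H(\xi)$ has no ground state for $\xi\in K$ and $0<|e|<e_K$.
\end{corollary}

\section{The Ion: Proofs}\label{sec:ionproof}

\begin{proof}[Proof of Theorem \ref{thm:ion}]
Scalar products involving a single electron operator are taken in the unsymmetrized tensor product. Put $J_0=(\psi,\pi_0\psi')/m_0$ and $J_j=(\psi,\pi_j\psi')$.

Let $Y_s$ be bounded operators, symmetric in the electrons, which commute with $V$ and with the spins. Assume that $Y_s$ and $Y_s^*$ map $\Dom H(\xi)$ into the form domain. Assume also that $[H_f,Y_s]$ and $[\pi_j,Y_s]$ are bounded and converge weakly, as $s\to0$, to $0$ and to constant vectors $c_j$. Apply the computation in the proof of Theorem \ref{thm:vel} to each square in $H(\xi)$. It gives
\[
0=\lim_{s\to0}\big\{(\psi,H(\xi)Y_s\psi')-(Y_s^*\psi,H(\xi)\psi')\big\}=\sum_{j=0}^Nc_j\cdot J_j .
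\]

First take $Y_s=X_s/s$ from Lemma \ref{lem:X}. The commutator with $A(x_j)$ converges weakly to $b$, by dominated convergence in $x_j$. So $c_0=-Zeb$ and $c_j=eb$ for $j\ge1$. Since the vectors $b$ span $\R^3$,
\[
\sum_{j=1}^NJ_j=ZJ_0 .
\]
Next take $Y_s=is^{-1}\sum_{j=1}^N\sin(s\,b\cdot x_j)$ with any $b\in\R^3$. This is a bounded version of the position commutator used in \cite{HH}. Here $[p_j,Y_s]=b\cos(s\,b\cdot x_j)\to b$ strongly. So $c_0=-Nb$ and $c_j=b$ for $j\ge1$, and
\[
\sum_{j=1}^NJ_j=NJ_0 .
\]
As $N\ne Z$, we conclude that $J_0=0$. Inequality \eqref{ionineq} follows by using a ground state as a trial vector for $H(\xi+p)=H(\xi)+p\cdot\pi_0/m_0+p^2/2m_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ion}]
Let $M=m_0+N$. At $e=0$, separation of the center of mass shows that the ground state energy is
\[
E^0(\xi)=\mathrm{const}+\min_k\Big\{\frac{(\xi-k)^2}{2M}+|k|\Big\}.
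\]
For $\xi\ne0$ its gradient is $\min\{|\xi|/M,1\}\,\xi/|\xi|\ne0$. The terms of $H(\xi)$ that contain $e$ are form bounded relative to the operator at $e=0$, with constants $O(|e|)$, locally uniformly in $\xi$. Hence $E\to E^0$ locally uniformly as $e\to0$. If there were ground states for nonzero couplings $e_n\to0$ and momenta $\xi_n\to\xi\in K$, then $E^0$ would satisfy \eqref{ionineq} at $\xi$. This contradicts $\nabla E^0(\xi)\ne0$.
\end{proof}

\end{document}
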